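\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bs}{\backslash}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Intertwining periods as formal series]{Intertwining periods for $p$-adic Galois pairs as formal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matringe and Offen on the convergence, meromorphic continuation and functional equations of intertwining periods for $p$-adic Galois symmetric pairs, and of their criterion for distinction. The period is first defined as a formal series whose coefficients are integrals over compact sets. Mackey theory shows that this series is rational, and the shape of its denominator then forces the integral to converge. All admissible orbits are treated at once.
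\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a quadratic extension $E/F$ of $p$-adic fields and a connected reductive $F$-group $\mathbb{H}$, and write $\theta$ for the Galois involution of $G=\mathbb{H}(E)$. To show that a parabolically induced representation of $G$ is distinguished by $\mathbb{H}(F)$, one has to produce an invariant linear form on it. Intertwining periods provide such forms. This note gives a short proof of their basic properties, which were established by Matringe and Offen \cite[Theorem 1]{MO}.

Suppose that $\theta(x)=x^{-1}$ and that the involution $\theta_x=\Ad(x)\circ\theta$ preserves the Levi part $M$ of a parabolic subgroup $P$. We indicate fixed points of $\theta_x$ by a subscript $x$. Given a representation $\sigma$ of $M$ of finite length with bounded matrix coefficients, and an $M_x$-invariant linear form $\ell$ on $\sigma$, the intertwining period of $\varphi\in I_P^G(\sigma)$ is
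\[
\int_{P_x\bs G_x}\ell(\varphi_\lambda(h))\,dh .
\]
Here $\lambda$ parametrizes the $\theta_x$-anti-invariant unramified twists of $\sigma$. The theorem in question, Theorem \ref{thm main} below, says that this integral converges absolutely in a cone independent of $\sigma$, continues meromorphically, and is compatible with the standard intertwining operators. It leads to a necessary and sufficient condition for distinction when $\sigma$ is cuspidal (Corollary \ref{cor cusp}).

These periods come from the global work of Jacquet, Lapid and Rogawski \cite{JLR,LR}. For open orbits the $p$-adic theory is due to Blanc and Delorme \cite{BD}, who use smooth group homology. The proof in \cite{MO} reduces to their theorem by induction along a graph of involutions taken from \cite{LR}, and carries convergence along the edges with the Gindikin--Karpelevich formula. Matringe, Offen and Yang \cite{MOY} run the induction from the other end of the graph and remove the boundedness assumption. The closest work to ours is that of Chen and Matringe \cite{CM}. They construct the period algebraically for every admissible orbit of every symmetric pair, by means of $\operatorname{Ext}$ groups. They then prove convergence by a separate argument, which begins with estimates at the boundary of an open orbit and passes through maximal vertices of the graph and the functional equations.

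We deduce convergence from rationality. Two observations make this possible. First, the integral makes sense from the start as an invariant formal series, so no homological argument is needed to construct it. Second, the factors of its denominator can be inverted by geometric series that all converge in the required cone. For a positive integrand this proves convergence. The proof therefore has no open case, no graph and no analytic estimate at the boundary. For convergence and continuation we quote, beyond the structure of reductive groups, only Mackey theory, the finite length of Jacquet modules, and basic facts on $p$-adic symmetric spaces from \cite{HW,BO}.

Several ingredients are borrowed. Annihilating the contribution of the other orbits by a polynomial, obtained from central elements of Levi subgroups, is the idea of \cite{BD}. It was extended to admissible orbits in \cite{CM}, and the filtration argument in Proposition \ref{prop rat} is found in \cite[\S2]{CM}. Cutting out an orbit by a matrix coefficient goes back to \cite{BrD}. Formal Laurent series are familiar from the theory of zeta integrals \cite{JPSS}. The unfolding that gives the functional equation is that of \cite{LR,MO}. Lemmas \ref{lem mod}--\ref{lem lagier} are known, and we include their short proofs.

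We do not reprove the further generalizations in \cite{MOY,CM}, nor the enumeration of orbits by which \cite{MO} makes Corollary \ref{cor cusp} explicit for classical groups.

\section{Notation and preliminaries}

Let $\varpi$ be a uniformizer of $F$ and $q$ the order of its residue field. We regard $G$ as a group over $F$ by restriction of scalars, identify algebraic groups with their $F$-points, and use gothic letters for Lie algebras. The modulus character of a group $Q$ is $\delta_Q(g)=|\det\Ad(g)|_{\mathfrak q}|$. Representations are smooth and complex. Since $F$ has characteristic zero, $\exp$ is a bijection from the Lie algebra of a unipotent group onto the group, compatible with homomorphisms.

\subsection{Parabolic subgroups and roots}

Any minimal parabolic subgroup contains a maximal split torus stable under a given involution \cite[Lemma 2.4]{HW}. Fix a minimal parabolic subgroup $P_0$, a $\theta$-stable maximal split torus $T\subseteq P_0$ and a maximal compact subgroup $K$ in good position.

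Throughout, $P=M\ltimes U$ is a standard parabolic subgroup, $\bar U$ is opposite to $U$, and $A_M$ is the split center of $M$. The map $H_M:G\to\aaa_M$ is defined by $e^{\sprod{\chi}{H_M(umk)}}=|\chi(m)|$ for rational characters $\chi$ of $M$. Let $\rho\in\aaa_M^*$ be such that $\delta_P=e^{\sprod{2\rho}{H_M}}$ on $P$.

Choose an inner product on $\aaa_0=X_*(T)\otimes\R$ that is rational on $X_*(T)$ and invariant under $\theta$ and the Weyl group. It identifies $\aaa_0^*$ with $\aaa_0$ and $\aaa_M^*$ with $\aaa_M\subseteq\aaa_0$. For a root $\alpha$ of $T$ we have $\alpha^\vee=2\alpha/\sprod{\alpha}{\alpha}$, and $\sprod{\rho}{\alpha}$ is positive, zero or negative according as $\alpha$ occurs in $\uu$, $\mathfrak m$ or $\bar\uu$. Fix an integer $r>0$ such that $\mu=2r\rho$ is a cocharacter of $T$. It takes values in $A_M$.

\subsection{Symmetric spaces}

The group $G$ acts on $X=\{x\in G:\theta(x)=x^{-1}\}$ by $g\cdot x=gx\theta(g)^{-1}$. The stabilizer $Q_x$ of $x$ in a subgroup $Q$ consists of the elements of $Q$ fixed by $\theta_x$. Put
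\[
X[M]=\{x\in X:\theta_x(M)=M\}.
\]

There are finitely many $P$-orbits in $X$ \cite[Proposition 6.15]{HW}. Each of them meets $N_G(T)$: given $y\in X$, some torus $p^{-1}Tp$ with $p\in P_0$ is $\theta_y$-stable, and then $p\cdot y$ normalizes $T$. We fix a set of representatives $\Y\subseteq X\cap N_G(T)$.

For $y\in\Y$ the involution $\theta_y$ is an isometry of $\aaa_0$. For $x\in X[M]$ the coset $Mx$ meets $N_G(T)$, so $\theta_x$ is an isometry of $\aaa_M$; we denote its eigenspaces by $(\aaa_M)_x^\pm$. If $y$ lies in $\Y$ or in $X[M]$, then $\theta_y(P)$ contains $T$, and $2\theta_y\rho$ is the sum of the roots in $\theta_y(\uu)$. This vector determines $\theta_y(P)$.

\begin{lemma}[\cite{LR,O}]\label{lem mod}
If $x\in X[M]$, then $P_x=M_x\ltimes U_x$ and $\delta_{P_x}=\delta_P^{1/2}|_{P_x}$.
\end{lemma}

\begin{proof}
The group $P\cap\theta_x(P)$ is the semidirect product of the $\theta_x$-stable groups $M$ and $U\cap\theta_x(U)$. This gives the first claim. For the second it suffices to work on $M_x$. Write
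\[
\uu=(\uu\cap\theta_x(\uu))\oplus\mathfrak r,\qquad \mathfrak r=\uu\cap\theta_x(\bar\uu).
\]
As $\theta_x$ is $E$-semilinear, the first summand is $\uu_x\otimes_FE$, and it contributes $\delta_{P_x}^2$ to $\delta_P$. The $M_x$-module $\mathfrak r$ is isomorphic to $\theta_x(\mathfrak r)=\bar\uu\cap\theta_x(\uu)$, which is dual to $\mathfrak r$ under the Killing form. So $\mathfrak r$ contributes $1$.
\end{proof}

\subsection{Parabolic induction and standard intertwining operators}\label{ss intop}

Induction is normalized. For $\varphi\in I_P^G(\sigma)$ and $\lambda\in\aaa_{M,\C}^*$ put $\varphi_\lambda=e^{\sprod{\lambda}{H_M}}\varphi$. Right translation of the functions $\varphi_\lambda$ defines a representation $I_P^G(\sigma,\lambda)$ on the space of $I_P^G(\sigma)$.

Let $\alpha$ be a simple root of $A_M$ in $U$, let $s_\alpha$ be the elementary symmetry attached to it \cite[I.1.7]{MW}, and let $n\in s_\alpha M$. Then $M_1=nMn^{-1}$ is the Levi part of a standard parabolic subgroup $P_1=M_1\ltimes U_1$. The roots of $A_M$ in $U'=n^{-1}U_1n$ are obtained from those in $U$ by changing the sign of the multiples of $\alpha$. Write $n\sigma=\sigma\circ\Ad(n)^{-1}$. If $\sigma$ has finite length, the standard intertwining operator
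\[
M(n,\sigma,\lambda):I_P^G(\sigma,\lambda)\to I_{P_1}^G(n\sigma,s_\alpha\lambda)
\]
is a rational function of the unramified twist. When $\sprod{\Re\lambda}{\alpha}$ is large it is regular, and
\begin{equation}\label{eq intop}
(M(n,\sigma,\lambda)\varphi)_{s_\alpha\lambda}(ng)=\int_{(U\cap U')\bs U'}\varphi_\lambda(ug)\,du ,
\end{equation}
the integral converging absolutely against each smooth linear form on $\sigma$ \cite[Th\'eor\`eme IV.1.1]{W}. These operators appear only in the functional equation.

\subsection{Mackey theory}\label{ss mackey}

Let $x\in X$. The map $g\mapsto g\cdot x$ identifies $P\bs G/G_x$ with the finite set of $P$-orbits in $G\cdot x$. The following facts are contained in \cite[\S\S1--2]{BZ}. The double cosets are locally closed, and $P_x\bs G_x\to P\bs PG_x$ is a homeomorphism. A non-empty closed union of double cosets contains one that is open in it.

For a representation $\tau$ of $M$ and a closed union $Z$ of double cosets, let $I(Z)$ be the space of $\Phi\in I_P^G(\tau)$ that vanish on $Z$. Suppose that $Z'\subseteq Z$ are two such unions with $Z\setminus Z'=PgG_x$, and put $y=g\cdot x$. Then $\Phi\mapsto\Phi(\,\cdot\,g)|_{G_y}$ identifies $I(Z')/I(Z)$ with the unnormalized compact induction $\ind_{P_y}^{G_y}(\delta_P^{1/2}\tau)$. By Frobenius reciprocity, the $G_x$-coinvariants of $I(Z')/I(Z)$ are identified, functorially in $\tau$, with the space of $P_y$-coinvariants
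\[
\tau\langle y\rangle=\bigl(\delta_P^{1/2}\delta_{P_y}^{-1}\,\tau\bigr)_{P_y}.
\]

For $y\in\Y$, the group $M\cap\theta_y(P)$ is a parabolic subgroup of $M$, with Levi part $L=M\cap\theta_y(M)$ and unipotent radical $N=M\cap\theta_y(U)$.

\begin{lemma}[cf.\ \cite{O}]\label{lem jacquet}
For $y\in\Y$, the map $\tau\to\tau\langle y\rangle$ factors through the Jacquet module $\tau_N$.
\end{lemma}

\begin{proof}
If $\xi\in\mathfrak n$, then $\theta_y\xi\in\uu$. Hence $\exp(\xi+\theta_y\xi)$ is an element of $NU\cap P_y$ whose projection to $M$ is $\exp\xi$. Modulus characters are trivial on unipotent elements.
\end{proof}

\subsection{The bound of Lagier}

The next lemma is due to Lagier \cite[Th\'eor\`eme 4]{L}. We derive it from the polar decomposition \cite[Theorem 1.1]{BO}: for $x\in X[M]$ there are a compact set $\Omega\subseteq M$ and finitely many split tori $S_i\subseteq M$, on which $\theta_x$ acts by inversion, such that $M=\bigcup_iM_xS_i\Omega$.

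\begin{lemma}\label{lem lagier}
Let $x\in X[M]$, let $\sigma$ be a representation of $M$ with bounded matrix coefficients, and let $\ell\in\Hom_{M_x}(\sigma,\triv)$. Then $m\mapsto\ell(\sigma(m)w)$ is bounded for every vector $w$.
\end{lemma}

\begin{proof}
The set $\sigma(\Omega)w$ is finite, so it is enough to give a bound on one torus $S=S_i$. To $s\in S$ attach the sum $\mathfrak q$ of the $S$-weight spaces $\mathfrak m_\beta$ with $|\beta(s)|\ge1$. Only finitely many spaces $\mathfrak q$ arise, and we fix one. Since $\theta_x$ exchanges $\mathfrak m_\beta$ and $\mathfrak m_{-\beta}$, we have $\mathfrak m=\mathfrak m_x+\mathfrak q$.

Choose a lattice $\mathfrak q_0\subseteq\mathfrak q$ that is a sum of lattices in the weight spaces, and so small that $\exp\mathfrak q_0$ fixes $w$. Then $M_x\exp\mathfrak q_0$ contains a compact open subgroup $K_M$ of $M$. For each $s$ giving rise to $\mathfrak q$ we have $\Ad(s)^{-1}\mathfrak q_0\subseteq\mathfrak q_0$, and therefore $\ell(\sigma(ks)w)=\ell(\sigma(s)w)$ for all $k\in K_M$. On these $s$ we may thus replace $\ell$ by its average over $K_M$, which is a smooth linear form.
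\end{proof}

\section{Intertwining periods}

\subsection{The strategy}

The model is Tate's integral $\int_{F^*}\phi(t)|t|^s\,d^*t$ with $\phi\in C_c^\infty(F)$. Grouping by the value of $|t|$ turns it into a formal Laurent series in $q^{-s}$. Multiplication by $\varpi$ fixes the boundary point $0$, and so $1-q^{-s}$ times the series is a Laurent polynomial. Dividing again shows that the series converges for $\Re s>0$, and for $\phi\ge0$ so does the integral. Lemma \ref{lem geom} supplies a substitute for $|t|$, and for each boundary orbit a substitute for $\varpi$.

\subsection{The set up}

Fix $x\in X[M]$, a representation $\sigma$ of $M$ of finite length, and $\ell\in\Hom_{M_x}(\sigma,\triv)$. We make no boundedness assumption before \S\ref{ss main}. For $\varphi\in I_P^G(\sigma)$ and $\lambda\in(\aaa_{M,\C}^*)_x^-$, the function $\ell\circ\varphi_\lambda$ transforms by $\delta_{P_x}$ under $P_x$, by Lemma \ref{lem mod}. The integral to be studied is
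\begin{equation}\label{eq J}
J_P^G(\varphi;x,\ell,\sigma,\lambda)=\int_{P_x\bs G_x}\ell(\varphi_\lambda(h))\,dh .
\end{equation}

Let $\Sigma_x$ be the set of roots of $T$ in $\mathfrak r=\uu\cap\theta_x(\bar\uu)$. Their restrictions to $A_M$ are the roots $\alpha>0$ with $\theta_x\alpha<0$. For $c>0$ put
\[
\D_{M,x}(c)=\{\lambda\in(\aaa_M^*)_x^-:\sprod{\lambda}{\alpha^\vee}>c\ \text{ for all }\alpha\in\Sigma_x\}.
\]
These are the cones of \cite{MO}, up to the normalization of the coroots of $A_M$. They contain all large multiples of
\[
\lambda_x=2\rho-2\theta_x\rho ,
\]
because $\sprod{\rho}{\alpha}>0>\sprod{\theta_x\rho}{\alpha}$ for $\alpha\in\Sigma_x$.

\subsection{The boundary of an admissible orbit}

Let $\partial_x$ be the set of $y\in\Y$ that lie in the closure of $P\cdot x$ but not in $P\cdot x$. Each double coset in $\overline{PG_x}\setminus PG_x$ has a representative $g$ with $g\cdot x\in\partial_x$.

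\begin{lemma}\label{lem geom}
\begin{enumerate}
\item If $y\in\partial_x$, then $2\theta_y\rho-2\theta_x\rho$ is a non-empty sum of elements of $\Sigma_x$, repetitions allowed.
\item For each $t\in\R$, the set $\{h\in P_x\bs G_x:\sprod{\lambda_x}{H_M(h)}\ge t\}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ act on $\bigwedge^d\mathfrak g$, where $d=\dim\uu$, and let $v$ span the line $\bigwedge^d\theta(\uu)$. This line is $\theta(P)$-stable, so
\[
(p\cdot y)v\in F^*\,pyv,\qquad p\in P,\ y\in X.
\]
For $y\in\Y\cup\{x\}$ the vector $yv$ spans $\bigwedge^d\theta_y(\uu)$ and has $T$-weight $2\theta_y\rho$.

(1) We have $P=\exp(\mathfrak r)\,(P\cap\theta_x(P))$, and the second factor preserves the line through $xv$. So the vectors $(p\cdot x)v$ lie in the sum of the weight spaces with weights in $2\theta_x\rho+\sum_{\alpha\in\Sigma_x}\mathbb{Z}_{\ge0}\,\alpha$. By continuity, so does $yv$.

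It remains to exclude $\theta_y\rho=\theta_x\rho$. In that case $\theta_y(P)=\theta_x(P)$, so $y$ belongs to the submanifold $C=Px\theta(P)$. We use the tangent space argument of \cite{R}. The set $X\cap C$ is the fixed manifold of the involution $g\mapsto\theta(g)^{-1}$ of $C$. On the tangent space $\mathfrak py+y\theta(\mathfrak p)$ of $C$ at $y$, this involution exchanges $\xi y$ and $-y\theta(\xi)$ for $\xi\in\mathfrak p$. Its fixed vectors are thus the $\xi y-y\theta(\xi)$, and they form the image of the differential of $p\mapsto p\cdot y$. Hence $P\cdot y$ is open in $X\cap C$. As $P\cdot x\subseteq X\cap C$ has $y$ in its closure, the two orbits meet, a contradiction.

(2) Let $v^*$ be a linear form with $v^*(xv)=1$ that kills the weight spaces of weight other than $2\theta_x\rho$, and set $f(g)=v^*((g\cdot x)v)$. Grade $\bigwedge^d\mathfrak g$ by the pairing of the weights with $\rho$. Then $M$ preserves degrees, and $u-1$ raises them for $u\in U$. By (1), $yv$ has larger degree than $xv$ for $y\in\partial_x$. Hence $f$ vanishes on $\overline{PG_x}\setminus PG_x$.

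For $u\in U$, $m\in M$ and $h\in G_x$ we have $(umh\cdot x)v=um\theta_x(m)^{-1}xv$, so
\[
|f(umh)|=e^{\sprod{2\theta_x\rho}{H_M(m\theta_x(m)^{-1})}}=e^{-\sprod{\lambda_x}{H_M(m)}}.
\]
If $h\in G_x$ has Iwasawa decomposition $h=umk$, this gives $|f(k)|=e^{\sprod{\lambda_x}{H_M(h)}}$. The closed set in (2) is therefore contained in the image in $P\bs PG_x\simeq P_x\bs G_x$ of
\[
\{k\in K\cap\overline{PG_x}:|f(k)|\ge e^t\},
\]
which is a compact subset of $PG_x$.
\end{proof}

For $y\in\Y$ define
\[
a_y=(\mu+\theta_y\mu)(\varpi).
\]
This element of $T$ lies in $P_y$ and is central in $L=M\cap\theta_y(M)$. Any $\lambda\in(\aaa_M^*)_x^-$ is orthogonal to $\rho+\theta_x\rho$, so
\[
\sprod{\lambda}{H_M(a_y)}=-r\log q\,\sprod{\lambda}{2\rho+2\theta_y\rho}=-r\log q\,\sprod{\lambda}{2\theta_y\rho-2\theta_x\rho}.
\]
By Lemma \ref{lem geom}(1) there is a constant $\kappa>0$, independent of $x$, such that
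\begin{equation}\label{eq neg}
\sprod{\lambda}{H_M(a_y)}\le-\kappa c\qquad\text{for all } y\in\partial_x,\ c>0,\ \lambda\in\D_{M,x}(c).
\end{equation}
In particular $\sprod{\lambda_x}{H_M(a_y)}<0$ for $y\in\partial_x$.

\subsection{The intertwining period as a formal series}

Let $\Lambda$ be the lattice obtained by projecting $H_M(M)$ to $\aaa_M/(\aaa_M)_x^+$. Its group algebra $B$ is a ring of Laurent polynomials. We view the basis element $e^\nu\in B$ as the function $\lambda\mapsto e^{\sprod{\lambda}{\nu}}$ on $(\aaa_{M,\C}^*)_x^-$.

Let $\widehat B\supseteq B$ be the ring of formal series $\sum_{\nu\in\Lambda}c_\nu e^\nu$ that have only finitely many non-zero terms in each region $\sprod{\lambda_x}{\nu}\ge t$. The series that converge absolutely at a given $\lambda$ form a subring, on which evaluation at $\lambda$ is a homomorphism. By \eqref{eq neg},
\begin{equation}\label{eq geometric}
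\bigl(1-ze^{H_M(a_y)}\bigr)^{-1}=\sum_{j\ge0}z^je^{jH_M(a_y)}\quad\text{in }\widehat B,\qquad z\in\C,\ y\in\partial_x.
\end{equation}

Let $m\in M$ act on $B$ through $e^{H_M(m)}$, and consider the $B[G]$-module
\[
V=I_P^G(\sigma\otimes B).
\]
A vector $\varphi\in I_P^G(\sigma)$ gives an element $\tilde\varphi(g)=\varphi(g)\otimes e^{H_M(g)}$ of $V$, and this identifies $V$ with $I_P^G(\sigma)\otimes B$ as a $B$-module. If $\mathfrak M_\lambda\subseteq B$ is the ideal of functions vanishing at $\lambda$, evaluation at $\lambda$ identifies $V/\mathfrak M_\lambda V$ with $I_P^G(\sigma,\lambda)$.

Extend $\ell$ to a $B$-linear map $\sigma\otimes B\to B$, and let $\Phi\in V$. The function $h\mapsto\ell(\Phi(h))$ transforms by $\delta_{P_x}$ under $P_x$. Since $\Phi(K)$ is finite, the exponents occurring in $\ell(\Phi(h))$ differ from $H_M(h)$ by elements of a fixed finite set. By Lemma \ref{lem geom}(2), exponents with $\sprod{\lambda_x}{\nu}\ge t$ therefore occur only on a compact subset of $P_x\bs G_x$, and only finitely many of them occur. Integrating one coefficient at a time, we obtain
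\[
\J(\Phi)=\int_{P_x\bs G_x}\ell(\Phi(h))\,dh\ \in\widehat B .
\]
The map $\J:V\to\widehat B$ is $B$-linear and $G_x$-invariant.

The series $\J(\tilde\varphi)$ is the integral \eqref{eq J} grouped according to the image of $H_M(h)$ in $\Lambda$. So if \eqref{eq J} converges absolutely at $\lambda$, then $\J(\tilde\varphi)$ converges absolutely at $\lambda$, to the same value. When $\ell\circ\varphi\ge0$ the converse holds as well, by monotone convergence.

\begin{proposition}\label{prop rat}
There is a finite product $b$ of factors $1-ze^{H_M(a_y)}$, with $z\in\C$ and $y\in\partial_x$, such that $b\J(V)\subseteq B$. If $\sigma$ is the trivial character, one can take
\[
b=\prod_{y\in\partial_x}\bigl(1-z_ye^{H_M(a_y)}\bigr),\qquad z_y=\delta_P^{1/2}(a_y)\delta_{P_y}^{-1}(a_y).
\]
\end{proposition}

\begin{proof}
Let $y\in\partial_x$, and let $L$ and $N$ be as in \S\ref{ss mackey}. The $L$-module $\sigma_N$ has finite length \cite[Chapter VI]{Ren}, and $a_y$ is central in $L$. By Schur's lemma the operator $A=z_y\sigma_N(a_y)$ is killed by a polynomial $\prod_j(A-\zeta_j)$. For trivial $\sigma$ the single factor $A-z_y$ will do.

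By Lemma \ref{lem jacquet}, $(\sigma\otimes B)\langle y\rangle$ is a quotient of $\sigma_N\otimes B$. Since $a_y\in P_y$, the operator $A\otimes e^{H_M(a_y)}$ induces the identity on this quotient. In other words $A\otimes1$ acts there as the scalar $e^{-H_M(a_y)}$. So $(\sigma\otimes B)\langle y\rangle$ is killed by
\[
b_y=\prod_j\bigl(1-\zeta_je^{H_M(a_y)}\bigr).
\]

Now remove the boundary double cosets one at a time, to get closed sets
\[
\overline{PG_x}\setminus PG_x=Z_0\supset Z_1\supset\dots\supset Z_k=\emptyset .
\]
Let $y_i\in\partial_x$ correspond to $Z_{i-1}\setminus Z_i$, and let $V_i$ be the space of $\Phi\in V$ that vanish on $Z_i$. By \S\ref{ss mackey}, $b_{y_i}$ kills the $G_x$-coinvariants of $V_i/V_{i-1}$. As $\J$ is invariant, it follows that
\[
b_{y_i}\J(V_i)\subseteq\J(V_{i-1}).
\]
The elements of $V_0$ restrict to functions on $G_x$ of compact support modulo $P_x$, so $\J(V_0)\subseteq B$. Since $V_k=V$, we may take $b=\prod_{y\in\partial_x}b_y$.
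\end{proof}

\subsection{Convergence in the unramified case}

\begin{proposition}\label{prop unram}
There is a constant $c>0$ such that
\[
\int_{P_x\bs G_x}e^{\sprod{\lambda+\rho}{H_M(h)}}\,dh<\infty
\]
for all standard $P=M\ltimes U$, all $x\in X[M]$ and all $\lambda\in\D_{M,x}(c)$.
\end{proposition}

\begin{proof}
Choose $c>0$ so that $z_y<e^{\kappa c}$ for the finitely many pairs $(P,y)$ with $y\in\Y$. Take $\sigma$ trivial, $\ell$ the identity and $\varphi=e^{\sprod{\rho}{H_M}}$. By Proposition \ref{prop rat} and \eqref{eq geometric}, $\J(\tilde\varphi)$ is the product in $\widehat B$ of an element of $B$ and the series
\[
\sum_{j\ge0}z_y^je^{jH_M(a_y)},\qquad y\in\partial_x.
\]
By \eqref{eq neg} each of these converges absolutely at every $\lambda\in\D_{M,x}(c)$. Hence so does $\J(\tilde\varphi)$. Since $\varphi$ is positive, the integral converges.
\end{proof}

\subsection{The main result}\label{ss main}

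Let $c$ be any constant with the property in Proposition \ref{prop unram}.

\begin{theorem}[{\cite[Theorem 1]{MO}}]\label{thm main}
Let $P=M\ltimes U$ be a standard parabolic subgroup of $G$ and $x\in X[M]$. Let $\sigma$ be a representation of $M$ of finite length whose matrix coefficients are bounded, and let $\ell\in\Hom_{M_x}(\sigma,\triv)$.
\begin{enumerate}
\item The integral \eqref{eq J} converges absolutely for all $\varphi\in I_P^G(\sigma)$ and all $\lambda\in(\aaa_{M,\C}^*)_x^-$ with $\Re\lambda\in\D_{M,x}(c)$.
\item There is a non-zero $b\in B$ such that, for every $\varphi$, the function $b(\lambda)J_P^G(\varphi;x,\ell,\sigma,\lambda)$ extends to an element of $B$. Thus \eqref{eq J} continues to a meromorphic family of $G_x$-invariant linear forms on $I_P^G(\sigma,\lambda)$, $\lambda\in(\aaa_{M,\C}^*)_x^-$.
\item Let $\alpha$ be a simple root of $A_M$ in $U$ with $-\alpha\ne\theta_x\alpha<0$. Let $n\in s_\alpha M$ and $P_1$ be as in \S\ref{ss intop}, and put $x_1=n\cdot x$. With measures normalized compatibly, as in \eqref{eq stages} below,
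\[
J_P^G(\varphi;x,\ell,\sigma,\lambda)=J_{P_1}^G\bigl(M(n,\sigma,\lambda)I_P^G(n,\sigma,\lambda)\varphi;x_1,\ell,n\sigma,s_\alpha\lambda\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $h=umk$ we have
\[
|\ell(\varphi_\lambda(h))|=e^{\sprod{\Re\lambda+\rho}{H_M(h)}}\,|\ell(\sigma(m)\varphi(k))|.
\]
The last factor is bounded, by Lemma \ref{lem lagier} and the finiteness of $\varphi(K)$. Now apply Proposition \ref{prop unram}.

(2) Take $b$ from Proposition \ref{prop rat}. It is non-zero by \eqref{eq geometric}. Whenever \eqref{eq J} converges absolutely,
\begin{equation}\label{eq cont}
b(\lambda)J_P^G(\varphi;x,\ell,\sigma,\lambda)=\bigl(b\J(\tilde\varphi)\bigr)(\lambda),
\end{equation}
and $b\J(\tilde\varphi)\in B$. The right hand side is an invariant form on $I_P^G(\sigma,\lambda)$ for every $\lambda$, being the reduction modulo $\mathfrak M_\lambda$ of the invariant map $b\J:V\to B$.

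(3) Put $P'=n^{-1}P_1n=M\ltimes U'$ and $W=U'\cap\bar U$. Then $U'=W\ltimes(U\cap U')$, and the roots of $A_M$ in $\mathfrak w$ are the negative multiples of $\alpha$. Since $\theta_x\alpha<0$, no multiple of $\alpha$ occurs in $\uu\cap\theta_x(\uu)$. Hence $U_x\subseteq U'$. The positive root $-\theta_x\alpha$ is not a multiple of $\alpha$, because $\theta_x$ is an involution and $\theta_x\alpha\ne-\alpha$. Hence $\theta_x(\mathfrak w)\subseteq\uu\cap\uu'$. So for $\xi\in\mathfrak w$ the element $\exp(\xi+\theta_x\xi)$ lies in $U_x'$ and projects to $\exp\xi\in W$. This shows that projection gives an isomorphism
\[
U_x\bs U_x'\simeq(U\cap U')\bs U'\simeq W.
\]

Let $\Re\lambda\in\D_{M,x}(c')$, where $c'\ge c$ is so large that \eqref{eq intop} applies. We have $P_x=M_xU_x\subseteq M_xU'_x=P_x'$. By (1) we may integrate in stages:
\begin{equation}\label{eq stages}
J_P^G(\varphi;x,\ell,\sigma,\lambda)=\int_{P_x'\bs G_x}\int_W\ell(\varphi_\lambda(wh))\,dw\,dh .
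\end{equation}

To move $\ell$ outside the inner integral, fix $h$ and a compact open subgroup $K_M\subseteq M$ under which $\varphi_\lambda(\,\cdot\,h)$ is right invariant. Exhaust $W$ by compact open sets $W_j$ normalized by $K_M$. The vectors $\int_{W_j}\varphi_\lambda(wh)\,dw$ are fixed by $K_M$, and they tend weakly to $(M(n,\sigma,\lambda)\varphi)_{s_\alpha\lambda}(nh)$. On $K_M$-fixed vectors $\ell$ agrees with a smooth linear form. Thus \eqref{eq stages} equals the absolutely convergent integral
\[
\int_{P_x'\bs G_x}\ell\bigl((M(n,\sigma,\lambda)\varphi)_{s_\alpha\lambda}(nh)\bigr)\,dh .
\]
The substitution $h=n^{-1}gn$, with $g\in(P_1)_{x_1}\bs G_{x_1}$, turns this into the integral on the right hand side of (3). By \eqref{eq cont} for $(P_1,x_1)$, that integral agrees with its meromorphic continuation away from the zeros of the denominator. So (3) holds on a non-empty open set of $\lambda$, and hence as an identity of meromorphic functions.
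\end{proof}

\subsection{Applications to distinction}

A representation is called distinguished by a subgroup if it carries a non-zero linear form invariant under that subgroup. The next two statements are \cite[Proposition 3 and Corollary 2]{MO}, the first in the stronger form of \cite{MOY}. They need only the formal series, and no convergence.

\begin{proposition}\label{prop lift}
Let $x\in X$ and $x'\in G\cdot x\cap X[M]$. If $\sigma$ has finite length and is $M_{x'}$-distinguished, then $I_P^G(\sigma,\lambda)$ is $G_x$-distinguished for all $\lambda\in(\aaa_{M,\C}^*)_{x'}^-$.
\end{proposition}

\begin{proof}
As $G_x$ and $G_{x'}$ are conjugate, we may assume that $x'=x$. Take $\ell\ne0$. The space $V_0$ in the proof of Proposition \ref{prop rat} restricts onto $\ind_{P_x}^{G_x}(\delta_P^{1/2}\sigma\otimes B)$, so $\J\ne0$. Since $b$ is invertible in $\widehat B$, the ideal $\mathfrak I=b\J(V)$ of the noetherian domain $B$ is non-zero. By Nakayama's lemma $\mathfrak I/\mathfrak M_\lambda\mathfrak I\ne0$. This space is a quotient of $V/\mathfrak M_\lambda V=I_P^G(\sigma,\lambda)$ on which $G_x$ acts trivially.
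\end{proof}

\begin{corollary}\label{cor cusp}
Let $\sigma$ be cuspidal of finite length, and let $x\in X$. The representation $I_P^G(\sigma)$ is $G_x$-distinguished exactly when $\sigma$ is $M_y$-distinguished for some $y\in G\cdot x\cap X[M]$.
\end{corollary}

\begin{proof}
Sufficiency is the case $\lambda=0$ of Proposition \ref{prop lift}. Conversely, suppose that $I_P^G(\sigma)$ is $G_x$-distinguished. Filtering it by double cosets as in \S\ref{ss mackey}, we find $y\in\Y\cap G\cdot x$ with $\sigma\langle y\rangle\ne0$. By Lemma \ref{lem jacquet} and cuspidality, the group $N$ is trivial. Then $M=L\subseteq\theta_y(M)$, so $y\in X[M]$. By Lemma \ref{lem mod}, $\sigma\langle y\rangle$ is the space of $M_y$-coinvariants of $\sigma$.
\end{proof}

\begin{remark}
The hypothesis that $\theta$ is a Galois involution was used only for the identity of modulus characters in Lemma \ref{lem mod}. The proofs above therefore apply to any symmetric pair over $F$ for which that identity holds.
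\end{remark}

\end{document}
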